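\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Reg}{\textsc{Regret}~}
\newcommand{\MM}{\textsc{Min-Max}~}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}

\title{Regret in Scheduling under Scenarios:\\ Tight Approximation Ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A schedule must often be fixed before the processing times are known. In the robust scheduling problem of Daniels and Kouvelis (1995), the input lists $K$ scenarios, and the goal is to minimize the largest regret in total completion time. To our knowledge, no approximation ratio independent of $K$ was known for this problem. We determine the best possible ratio, assuming $\mathrm{P}\neq\mathrm{NP}$. It is $2$ on a single machine, even with job weights, and it is $m+1$ on $m$ identical or uniform machines. Our single machine analysis is phrased in terms of an idea from fair repetitive scheduling, which is to compensate for one day's schedule by running it in reverse on another day. We also close two gaps for the worst-case cost criterion. For total completion time the best ratio was known to lie between $6/5$ and $2$, and for the two-machine flow shop between $4/3$ and $2$. We show that it is $2$ in both cases.
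\end{abstract}

\section{Introduction}

Minimizing total completion time is easy when the processing times are known: the shortest job goes first. In practice, the order of the jobs may have to be announced while several forecasts are still plausible, and these forecasts may disagree about which jobs are short. Daniels and Kouvelis~\cite{DK95} proposed to judge a schedule by its \emph{regret}, the amount by which its cost exceeds the optimal cost in the scenario that actually occurs. Their problem of minimizing the maximum regret is one of the founding problems of robust scheduling~\cite{KY97,KZ14}.

Our aim is to settle the approximability of this problem when the scenarios are listed explicitly. Our approach can be described in terms of repetitive scheduling. We first let the scheduler rotate between schedules over many days, which makes the problem a linear program. We then replace the rotation by a single schedule, at a small loss in every scenario.

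\subsection{Related work}

\textbf{Worst-case regret.} The single machine problem is NP-hard already for two scenarios~\cite{DK95}. For $K$ scenarios, the best guarantee we are aware of is the generic ratio $K$, obtained by optimizing the average scenario~\cite{ABV09}. The variant in which each processing time ranges independently over an interval has a $2$-approximation~\cite{KZ08} and has also been studied on parallel machines~\cite{DR16}. That algorithm relies on the symmetry of the intervals about their midpoints, which a list of scenarios lacks. For lists, constant ratios are unlikely to exist even for very simple selection problems~\cite{KKZ15}.

\textbf{Worst-case cost.} Yang and Yu~\cite{YY02} studied the problem of minimizing the maximum total completion time over the scenarios. Mastrolilli, Mutsanas, and Svensson~\cite{MMS13} gave a $2$-approximation and proved NP-hardness below $6/5$. The later overview~\cite{KZ19} lists the same two bounds. For the makespan of a two-machine flow shop, Kasperski, Kurpisz, and Zieli\'nski~\cite{KKZ12} obtained an upper bound of $2$ and a lower bound of $4/3$. A different scenario model, in which each scenario is a subset of a fixed set of jobs, is treated in~\cite{B25}.

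\textbf{Repetitive scheduling.} Hermelin, Molter, Niedermeier, Pinedo, and Shabtay~\cite{HMNPS} evaluate a sequence of daily schedules by the total completion time that each client accumulates. Their key structural result is that, over two days, some fairest solution runs the second day in the reverse order of the first. Approximation algorithms for their model appear in~\cite{HSS25}. Neither paper considers uncertain data or regret.

\subsection{Our contribution}

We obtain the following results for an arbitrary number of scenarios.
\begin{itemize}
\item \emph{Regret:} The maximum regret can be approximated within $2$ on a single machine with job weights, and within $m+1$ on $m$ uniform machines. For every fixed $m\ge1$, any smaller constant ratio is NP-hard to achieve, even on identical machines with unit weights.
\item \emph{Total completion time:} The maximum cost is NP-hard to approximate within $2-\delta$, for every $\delta>0$. Thus the algorithm of~\cite{MMS13} is optimal.
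\item \emph{Flow shops:} The maximum makespan of an $m$-machine permutation flow shop is NP-hard to approximate within $m-\delta$, while every schedule is an $m$-approximation. The case $m=2$ closes the gap left in~\cite{KKZ12}.
\end{itemize}
We also determine how much a scheduler loses by committing to one schedule instead of rotating between several.

\subsection{Techniques}

Our algorithms solve a linear program and sort the jobs by their fractional values, a standard step~\cite{HSSW97,MMS13,HSS25}. The usual analysis loses a factor of $2$ in the \emph{cost}, which gives no ratio for the regret. We bound the regret directly, and phrase the argument as a pairing of a schedule with its reverse, as in~\cite{HMNPS}. We show that every fractional solution is an exact mixture of two-day solutions. In all of them the first day runs the sorted schedule, and the second day runs it with certain blocks of jobs reversed. The second day has nonnegative regret, so the first has at most twice the regret of the mixture. On parallel machines, reversal is replaced by a reflection that is damped by a factor of $m$.

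For one machine and unit weights, the inequality that results is known in the language of tournaments. It is the strengthening of Landau's inequalities by Brualdi and Shen~\cite{BS01}, and it appears as a bound on ranking by degree in~\cite{BCS06,B08}. We have not found its application to robust scheduling, or its weighted and parallel versions, in the literature.

All our lower bounds start from one gap problem on hypergraphs. Its hardness is a variant of a theorem of Guruswami and Lee~\cite{GL18}, whose yes-instances are balanced much more tightly than we need. We include a short proof of our variant, by the standard long code method, to keep the paper self-contained.

\subsection{Paper organization}

Section~\ref{sec:model} defines the model. Sections~\ref{sec:regret}, \ref{sec:cost}, and~\ref{sec:flow} treat the three problems in turn. Section~\ref{sec:price} compares single schedules with rotations, and Section~\ref{sec:summary} lists some remaining questions.

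\section{A Model for Scheduling under Scenarios}
\label{sec:model}

\subsection{Formal model definition}

There are $n$ jobs, indexed by $[n]=\{1,\ldots,n\}$. A \emph{scenario} is a vector $p\in\mathbb{Q}_{\ge0}^n$ of processing times, and the input contains a list $\cS$ of $K$ scenarios. A \emph{schedule} $\sigma$ specifies a sequence of jobs for each machine. These sequences are run without idle time, whichever scenario occurs. Job $j$ has a weight $w_j>0$ that does not depend on the scenario. The \emph{cost} and the \emph{regret} of $\sigma$ in scenario $p$ are
\[
F(\sigma,p)=\sum_j w_jC_j(\sigma,p)
\qquad\text{and}\qquad
R(\sigma,p)=F(\sigma,p)-\min_\tau F(\tau,p),
\]
where $C_j$ is the completion time of job $j$. We consider two settings. In each, we encode a schedule by a vector $\mu(\sigma)\in\mathbb{R}^n$ of \emph{multipliers}.

\textbf{A single machine with weights.} We set
\[
\mu_j(\sigma)=\frac{w_j}{2}+\sum_{k\text{ after }j\text{ in }\sigma}w_k .
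\]
Then $F(\sigma,p)=p\cdot\mu(\sigma)+\frac12\sum_jp_jw_j$, and the last term does not depend on $\sigma$.

\textbf{Parallel machines with unit weights.} There are $m\ge1$ machines with speeds $s_1,\ldots,s_m>0$. They are \emph{identical} if all speeds are $1$, and \emph{uniform} in general. The $k$th position from the end of machine $i$ is a \emph{slot} of value $k/s_i$. We let $\mu_j(\sigma)$ be the value of the slot occupied by job $j$, so that $F(\sigma,p)=p\cdot\mu(\sigma)$.

Number all slots in non-decreasing order of their values $\alpha_1\le\alpha_2\le\cdots$. On identical machines, $\alpha_k=\lceil k/m\rceil$. Every bijection between the jobs and the first $n$ slots is a schedule, which we call \emph{compact}. In any schedule, the $k$th smallest multiplier is at least $\alpha_k$. Moving the corresponding job to slot $k$, for every $k$, does not increase the cost in any scenario. We therefore consider only compact schedules.

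\medskip
In both settings, we extend regret to all vectors $x\in\mathbb{R}^n$ by
\[
R(x,p)=p\cdot x-\min_\tau\, p\cdot\mu(\tau).
\]
This function is affine in $x$ and satisfies $R(\mu(\sigma),p)=R(\sigma,p)$. In particular, it is nonnegative on the convex hull of the multiplier vectors. The minimum over $\tau$ is found by sorting~\cite{Pinedo}.

\subsection{Three specific problems}

We use the three-field notation, with $Pm$ and $Qm$ denoting $m$ identical and $m$ uniform machines.

\begin{definition}
For a scheduling problem $\Pi$, the \Reg$\Pi$ problem is to find a schedule minimizing $\max_{p\in\cS}R(\sigma,p)$. The \MM$\Pi$ problem is to find a schedule minimizing $\max_{p\in\cS}F(\sigma,p)$.
\end{definition}

We study both criteria for total completion time. Our third problem is \MM$Fm|prmu|C_{\max}$. Here each job passes through machines $1,\ldots,m$ in this order, and a schedule is one permutation of the jobs that is used on all machines. A scenario gives a time $p_{i,j}$ for each machine $i$ and job $j$, and $F$ is the makespan.

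\subsection{An illustrative example}

Take one machine, three jobs $A,B,C$ of unit weight, and the scenarios $(11,10,1)$ and $(10,11,1)$. The optimal cost is $34$ in both. The schedule $(C,A,B)$ has maximum cost $35$ and maximum regret $1$, which is optimal. The schedule $(A,B,C)$ has maximum cost $54$ and maximum regret $20$. It is thus a $2$-approximation for the cost and only a $20$-approximation for the regret.

Now suppose that we run $(C,A,B)$ on one day, and reverse the block $\{A,B\}$ on the next. Jobs $A$ and $B$ then have the same average multiplier, and the average regret is $1/2$ in both scenarios. We will see that every fractional solution is a mixture of two-day solutions of this kind.

\section{The Min-Max Regret Problem}
\label{sec:regret}

\subsection{A single machine}

We begin with a decomposition that serves both settings. Fix weights $w_1,\ldots,w_n>0$ and numbers $a_1\le\cdots\le a_n$, and write $w(I)=\sum_{j\in I}w_j$. A \emph{block partition} $\cB$ is a partition of $[n]$ into intervals, called blocks. The vector $a^{\cB}$ is obtained by averaging $a$ within blocks:
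\[
a^{\cB}_j=\frac{1}{w(I)}\sum_{k\in I}w_ka_k\qquad\text{for }j\in I\in\cB .
\]

\begin{lemma}\label{lem:blocks}
Suppose that $x_1\le\cdots\le x_n$ and that
\begin{equation}\label{eq:prefix}
\sum_{j\le k}w_jx_j\ \ge\ \sum_{j\le k}w_ja_j\quad\text{for all }k\in[n],\text{ with equality for }k=n.
\end{equation}
Then $x$ is a convex combination of the vectors $a^{\cB}$.
\end{lemma}

\begin{proof}
The vectors that satisfy the hypothesis form a polyhedron $D$. It is bounded, because~\eqref{eq:prefix} implies $x_1\ge a_1$ and $x_n\le a_n$. So we may assume that $x$ is a vertex of $D$. Let $\cB$ consist of the maximal intervals on which $x$ is constant. For any vector $y$, put $S_k(y)=\sum_{j\le k}w_j(y_j-a_j)$, with $S_0(y)=0$.

If $y$ is constant on a block $\{b+1,\ldots,c\}$, then the increments $w_k(y_k-a_k)$ along this block are first nonnegative and then nonpositive. Hence $S_k(y)\ge\min\{S_b(y),S_c(y)\}$ for $b\le k\le c$. For a vector that is constant on every block, it therefore suffices to check~\eqref{eq:prefix} at the ends of the blocks.

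Suppose that $S_k(x)>0$, where $k$ ends a block $I$. Then $k<n$, so there is a next block $I'$. Add $\delta/w(I)$ to the coordinates in $I$, and subtract $\delta/w(I')$ from those in $I'$. This changes $S_k$ by $\delta$ and leaves $S$ unchanged at all other block ends. Since $x$ increases strictly between blocks, the new vector lies in $D$ for all sufficiently small $\delta$ of either sign. This is impossible at a vertex. Thus $S$ vanishes at every block end, which means that $x=a^{\cB}$.
\end{proof}

Now consider a single machine. Let $\sigma^0$ process the jobs in the order $n,n-1,\ldots,1$, and let $a=\mu(\sigma^0)$. With $W_k=w_1+\cdots+w_k$, we have $a_j=(W_{j-1}+W_j)/2$. So $a$ is increasing, and
\begin{equation}\label{eq:square}
\sum_{j\le k}w_ja_j=W_k^2/2 .
\end{equation}
Let $\sigma^{\cB}$ be obtained from $\sigma^0$ by reversing the order of the jobs within each block of $\cB$.

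\begin{lemma}\label{lem:reverse}
For every block partition $\cB$, we have $a^{\cB}=\frac12\mu(\sigma^0)+\frac12\mu(\sigma^{\cB})$.
\end{lemma}

\begin{proof}
Let $j$ lie in the block $I=\{b+1,\ldots,c\}$. Jobs $1,\ldots,b$ follow $j$ in both schedules, and jobs $c+1,\ldots,n$ follow $j$ in neither. Each job of $I\setminus\{j\}$ follows $j$ in exactly one of them. Hence $\mu_j(\sigma^0)+\mu_j(\sigma^{\cB})=2W_b+w(I)=W_b+W_c$. By~\eqref{eq:square}, we also have $2a^{\cB}_j=(W_c^2-W_b^2)/(W_c-W_b)=W_b+W_c$.
\end{proof}

\begin{theorem}\label{thm:single}
The \Reg$1||\sum w_jC_j$ problem has a polynomial-time $2$-approximation.
\end{theorem}

\begin{proof}
We solve the following linear program, in which $z_{jk}$ stands for the fraction of days on which job $k$ follows job $j$:
\begin{align*}
\text{minimize }T\quad\text{subject to}\quad
& z_{jk}+z_{kj}=1,\quad z_{jk}\ge0 && \text{for all }j\ne k,\\
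& x_j=\frac{w_j}{2}+\sum_{k\ne j}w_kz_{jk} && \text{for all }j,\\
& R(x,p)\le T && \text{for all }p\in\cS.
\end{align*}
Every schedule $\sigma$ gives a feasible solution with $x=\mu(\sigma)$ and $T=\max_pR(\sigma,p)$. So the optimal $T$ is at most the optimal maximum regret. We renumber the jobs so that $x_1\le\cdots\le x_n$, and output $\sigma^0$.

\emph{Correctness.} For every $k$, dropping the terms $z_{ji}$ with $j\le k<i$ gives
\[
\sum_{j\le k}w_jx_j\ \ge\ \frac12\sum_{j\le k}w_j^2+\sum_{i<j\le k}w_iw_j(z_{ij}+z_{ji})\ =\ W_k^2/2,
\]
with equality for $k=n$. By~\eqref{eq:square} and Lemma~\ref{lem:blocks}, we can write $x=\sum_{\cB}\lambda_{\cB}a^{\cB}$ as a convex combination. This decomposition is used only in the analysis. By Lemma~\ref{lem:reverse}, every scenario $p$ satisfies
\[
R(x,p)=\frac12R(\sigma^0,p)+\frac12\sum_{\cB}\lambda_{\cB}R(\sigma^{\cB},p)\ \ge\ \frac12R(\sigma^0,p).
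\]
Hence the maximum regret of $\sigma^0$ is at most $2T$.
\end{proof}

\begin{remark}
The cost of a single machine schedule does not change if we reverse it and exchange the roles of weights and processing times. Theorem~\ref{thm:single} therefore also covers uncertain weights with fixed positive processing times.
\end{remark}

\subsection{Parallel machines}

On parallel machines, the slot values of a block need not be symmetric about their mean, so reversing the block no longer equalizes them. However, they form a union of at most $m$ arithmetic progressions, and this limits the asymmetry.

We use the following theorem of Rado~\cite{Rado}. Let $y,\beta\in\mathbb{R}^b$ have equal sums. Then $y$ is a convex combination of permutations of $\beta$ if and only if, for every $k$, the $k$ smallest entries of $y$ sum to at least as much as the $k$ smallest entries of $\beta$.

\begin{lemma}\label{lem:reflect}
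Let $\beta_1\le\cdots\le\beta_b$ be consecutive terms of the sequence $\alpha_1,\alpha_2,\ldots$, and let $\bar\beta$ be their mean. Then the vector $y$ with $y_j=\bar\beta-(\beta_j-\bar\beta)/m$ is a convex combination of permutations of $\beta$.
\end{lemma}

\begin{proof}
Let $\Delta=\beta_b-\beta_1$. The case $\Delta=0$ is trivial, so assume $\Delta>0$. The vectors $y$ and $\beta$ have equal sums. Fix $1\le k<b$, and put
\[
L=\sum_{j\le k}(\bar\beta-\beta_j),\qquad U=\sum_{j>b-k}(\beta_j-\bar\beta).
\]
The $k$ smallest entries of $\beta$ sum to $k\bar\beta-L$, and those of $y$ sum to $k\bar\beta-U/m$. By Rado's theorem, it suffices to prove $U\le mL$.

For $0<t<\Delta$, define
\[
f(t)=|\{j:\beta_j\le\beta_1+t\}|,\qquad g(t)=|\{j:\beta_j\ge\beta_b-t\}|.
\]
Both numbers lie between $1$ and $b-1$. We claim that they differ by at most $m-1$.

The slot values of machine $i$ are the positive multiples of $1/s_i$. Every slot whose value lies strictly between $\beta_1$ and $\beta_b$ is one of our $b$ slots. The window $(\beta_1,\beta_1+t]$ contains at least $\lfloor ts_i\rfloor$ multiples of $1/s_i$, and its closure contains at most $\lfloor ts_i\rfloor+1$. So machine $i$ contributes $\lfloor ts_i\rfloor$ or $\lfloor ts_i\rfloor+1$ to $f(t)$. The machine that owns the first of our slots contributes the larger number. With $h=\sum_i\lfloor ts_i\rfloor$, this gives $h+1\le f(t)\le h+m$. The same argument for the window $[\beta_b-t,\beta_b)$ and the last of our slots gives $h+1\le g(t)\le h+m$. This proves the claim.

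Since $f(t)\ge1$ and $b-f(t)\ge1$, the claim implies
\begin{equation}\label{eq:fg}
g(t)\le m f(t)\qquad\text{and}\qquad b-g(t)\le m\,(b-f(t)).
\end{equation}
Define $G(r)=\min\{k,r\}-kr/b=\min\{r(b-k),\,k(b-r)\}/b$. Substituting $\beta_j=\beta_1+\int_0^\Delta\mathbf{1}[j>f(t)]\,dt$ into the definition of $L$ gives $L=\int_0^\Delta G(f(t))\,dt$. Symmetrically, $U=\int_0^\Delta G(g(t))\,dt$. By~\eqref{eq:fg} we have $G(g(t))\le m\,G(f(t))$ for all $t$, and so $U\le mL$.
\end{proof}

\begin{theorem}\label{thm:parallel}
The \Reg$Qm||\sum C_j$ problem has an $(m+1)$-approximation whose running time is polynomial in $m$ and the input size.
\end{theorem}

\begin{proof}
We minimize $T$ over all doubly stochastic $n\times n$ matrices $z$, subject to $x_j=\sum_k\alpha_kz_{jk}$ for all $j$ and $R(x,p)\le T$ for all $p\in\cS$. Compact schedules correspond to permutation matrices, so $T$ is at most the optimal maximum regret. We renumber the jobs so that $x_1\le\cdots\le x_n$, and output the schedule $\sigma^0$ that places job $j$ in slot $j$.

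\emph{Correctness.} Let $a=\mu(\sigma^0)=(\alpha_1,\ldots,\alpha_n)$. By Birkhoff's theorem, $x$ is a convex combination of permutations of $a$. Hence~\eqref{eq:prefix} holds with unit weights, and Lemma~\ref{lem:blocks} gives a convex combination $x=\sum_{\cB}\lambda_{\cB}a^{\cB}$. Put $y^{\cB}=a^{\cB}-(a-a^{\cB})/m$, so that
\[
a^{\cB}=\frac{1}{m+1}\,a+\frac{m}{m+1}\,y^{\cB}.
\]
Applying Lemma~\ref{lem:reflect} to each block shows that $y^{\cB}$ is a convex combination of permutations of $a$. Therefore $R(y^{\cB},p)\ge0$, and $R(x,p)\ge R(\sigma^0,p)/(m+1)$ for every scenario $p$.
\end{proof}

\subsection{A matching hardness result}

We next show that neither ratio can be improved. The source of all our reductions is the following problem.

\begin{definition}
\textsc{$(k,\varepsilon)$-Balanced Coloring}: Given a $d$-uniform hypergraph $H=(V,E)$ with $N$ vertices, distinguish between the following cases.
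\begin{itemize}
\item \emph{Yes:} There is a partition of $V$ into classes $V_1,\ldots,V_k$ of equal size such that $|e\cap V_c|\le(1/k+\varepsilon)d$ for every edge $e$ and every $c$.
\item \emph{No:} Every set of at least $\varepsilon N$ vertices contains an edge.
\end{itemize}
\end{definition}

A hypergraph without edges is never a no-instance, so we assume $E\ne\emptyset$ when we reduce from this problem.

To prove its hardness we use \textsc{Label Cover}. An instance consists of a bipartite graph with sides $U,U'$ and edge set $\Gamma$, alphabets $\Sigma,\Sigma'$, and a map $\pi_{uu'}:\Sigma\to\Sigma'$ for each $uu'\in\Gamma$. A labeling $\phi$ of $U$ by $\Sigma$ and of $U'$ by $\Sigma'$ satisfies the constraint $uu'$ if $\pi_{uu'}(\phi(u))=\phi(u')$. The \emph{value} is the largest fraction of constraints satisfied by one labeling. By the PCP theorem and parallel repetition~\cite{ALMSS,Raz,Feige}, for every $\eta>0$ there are fixed alphabets for which it is NP-hard to distinguish value $1$ from value below $\eta$. This holds even if no vertex is isolated and all vertices of $U$ have the same degree.

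\begin{lemma}[cf.~\cite{GL18}]\label{lem:gap}
For all fixed $k\ge2$, rational $\varepsilon\in(0,1)$, and $N_0$, the \textsc{$(k,\varepsilon)$-Balanced Coloring} problem is NP-hard, even if $N\ge N_0$.
\end{lemma}

\begin{proof}
Let $r=\lceil2/\varepsilon\rceil$, $\lambda=2/\varepsilon^3$, and $\eta=\varepsilon/(4r(1+\lambda^2))$. Take a \textsc{Label Cover} instance for this $\eta$. By taking disjoint copies, we may assume $|U|\ge N_0$. Let $X=[k]^{\Sigma}$ and $t=\lceil\varepsilon|X|/2\rceil$.

For a set $T\subseteq X$ of size $t$, call a label $\ell\in\Sigma$ \emph{biased} if, for some $c_\ell\in[k]$, more than $(1/k+\varepsilon/2)t$ points $x\in T$ have $x_\ell=c_\ell$. Let $\Lambda(T)$ be the set of biased labels. We claim that $|\Lambda(T)|\le\lambda$. To see this, consider
\[
h(x)=\sum_{\ell\in\Lambda(T)}\bigl(\mathbf{1}[x_\ell=c_\ell]-1/k\bigr)
\]
for a uniformly random $x\in X$. The summands are independent, with mean $0$ and variance at most $1/4$. So $\mathbb{E}[h^2]\le|\Lambda(T)|/4$. On the other hand, $T$ has probability at least $\varepsilon/2$, and the mean of $h$ on $T$ is at least $|\Lambda(T)|\varepsilon/2$. So $\mathbb{E}[h^2]\ge|\Lambda(T)|^2\varepsilon^3/8$, and the claim follows.

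We construct $H$ as follows.
\begin{itemize}
\item The vertex set is $V=U\times X$, and $d=rt$.
\item Consider any $u'\in U'$, any $r$ distinct neighbors $u_1,\ldots,u_r$ of $u'$, and any sets $T_1,\ldots,T_r\subseteq X$ of size $t$. If the sets $\pi_{u_iu'}(\Lambda(T_i))$ are pairwise disjoint, we add the edge $\bigcup_i(\{u_i\}\times T_i)$.
\end{itemize}
This takes polynomial time, since $r$ and $|X|$ are constants.

\emph{Correctness.} ($\Rightarrow$): Let $\phi$ satisfy all constraints. Put $(u,x)$ in the class $V_c$ with $c=x_{\phi(u)}$. The classes have equal size. Consider an edge as above. If $\phi(u_i)\in\Lambda(T_i)$, then $\phi(u')\in\pi_{u_iu'}(\Lambda(T_i))$. By disjointness, this happens for at most one $i$. So each class contains at most $t+(r-1)(1/k+\varepsilon/2)t\le(1/k+\varepsilon)d$ vertices of the edge.

($\Leftarrow$): Let the value be below $\eta$. For any labeling of $U$, each vertex of $U'$ can be labeled to satisfy one of its constraints. Hence $|U'|<\eta|\Gamma|$.

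Suppose that some $I\subseteq V$ with $|I|\ge\varepsilon N$ contains no edge. Call $u\in U$ \emph{heavy} if there is a set $T_u$ of size $t$ with $\{u\}\times T_u\subseteq I$, and fix such a set. Every other $u$ contributes fewer than $\varepsilon|X|/2$ vertices to $I$. So at least $\varepsilon|U|/2$ vertices are heavy, and they are incident to at least $\varepsilon|\Gamma|/2$ constraints.

For each $u'\in U'$, choose an inclusion-maximal family of heavy neighbors $u$ whose sets $\pi_{uu'}(\Lambda(T_u))$ are pairwise disjoint. The family has fewer than $r$ members, since otherwise $I$ would contain an edge. Let $Z_{u'}$ be the union of these sets, so $|Z_{u'}|\le r\lambda$. By maximality, $\pi_{uu'}(\Lambda(T_u))$ meets $Z_{u'}$ for every heavy neighbor $u$ outside the family.

Label each heavy $u$ by a random element of $\Lambda(T_u)$ and each $u'$ by a random element of $Z_{u'}$, independently. Vertices that are not heavy, or whose set is empty, get arbitrary labels. At least $\varepsilon|\Gamma|/2-r|U'|$ constraints are then satisfied with probability at least $1/(r\lambda^2)$ each. The value is therefore at least $(\varepsilon/2-r\eta)/(r\lambda^2)>\eta$, a contradiction.
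\end{proof}

The next reduction forces a schedule to choose one job out of each group of $m+1$, as in the representatives selection problem~\cite{KKZ15}.

\begin{theorem}\label{thm:regrethard}
For all fixed $m\ge1$ and $\delta>0$, it is NP-hard to approximate \Reg$Pm||\sum C_j$ within $m+1-\delta$.
\end{theorem}

\begin{proof}
Let $k=m+1$ and $\varepsilon\le1/k$. Given an instance of \textsc{$(k,\varepsilon)$-Balanced Coloring} with $V=[N]$, we construct $2mN$ jobs as follows.
\begin{itemize}
\item For each vertex $v$, we create $m-1$ \emph{filler} jobs with base time $(d+1)(2N-2v+2)$.
\item For each vertex $v$ and each $c\in[m+1]$, we create a \emph{color} job $(v,c)$ with base time $(d+1)(2N-2v+1)$.
\item For each edge $e$ and each $c\in[m+1]$, we create a scenario $p^{e,c}$. In it, the jobs $(v,c)$ with $v\in e$ take their base time minus $1$, and all other jobs take their base time.
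\end{itemize}
A compact schedule uses each of the multipliers $1,\ldots,2N$ exactly $m$ times. Call it \emph{canonical} if no job has both a larger base time and a larger multiplier than another job. If a schedule is not canonical, then swapping two such jobs saves at least $d$ in every scenario. So its regret is at least $d$ in every scenario, and all optimal schedules are canonical.

Canonical schedules are described by maps $\chi:V\to[m+1]$. The fillers of $v$ and the job $(v,\chi(v))$ have multiplier $2v-1$, and the other $m$ color jobs of $v$ have multiplier $2v$. Every map $\chi$ arises in this way. In scenario $p^{e,c}$, the cost of such a schedule is a constant independent of $\chi$ plus
\[
|\{v\in e:\chi(v)=c\}|.
\]
This count is zero for some $\chi$, and so it equals the regret.

\emph{Correctness.} ($\Rightarrow$): In a yes-instance, let $\chi(v)=c$ for $v\in V_c$. The maximum regret is at most $(1/k+\varepsilon)d$.

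($\Leftarrow$): In a no-instance, consider any canonical schedule. Some set $\chi^{-1}(c)$ has at least $N/k\ge\varepsilon N$ vertices, and so contains an edge $e$. The regret in $p^{e,c}$ is $d$. Thus every schedule, canonical or not, has maximum regret at least $d$.

The ratio between the two bounds tends to $k=m+1$ as $\varepsilon$ tends to $0$.
\end{proof}

In particular, unless $\mathrm{P}=\mathrm{NP}$, no constant ratio is possible when $m$ is part of the input.

\section{The Min-Max Total Completion Time Problem}
\label{sec:cost}

For the cost criterion, the best ratio does not depend on the number of machines. The upper bound below is the argument of~\cite{MMS13}, adapted to slots. The new part is the lower bound.

\begin{theorem}\label{thm:cost}
The \MM$Qm||\sum C_j$ problem has a polynomial-time $2$-approximation. For all fixed $m\ge1$ and $\delta>0$, it is NP-hard to approximate \MM$Pm||\sum C_j$ within $2-\delta$, even if all processing times are $0$ or $1$.
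\end{theorem}

\begin{proof}
We run the algorithm of Theorem~\ref{thm:parallel} with the constraints $p\cdot x\le T$ in place of $R(x,p)\le T$. Fix $j$, and suppose that machine $i$ owns $k_i\ge1$ of the first $j$ slots. Its next slot has value $(k_i+1)/s_i\ge\alpha_j$, so the mean value of these $k_i$ slots is $(k_i+1)/(2s_i)\ge\alpha_j/2$. Since $x$ is sorted and satisfies~\eqref{eq:prefix}, we get $x_j\ge(\alpha_1+\cdots+\alpha_j)/j\ge\alpha_j/2$. Hence $F(\sigma^0,p)\le2p\cdot x\le2T$ for all $p\in\cS$.

For the lower bound, take an instance of \textsc{$(k,1/k^2)$-Balanced Coloring} with $N\ge2km$.
\begin{itemize}
\item We create one job for each vertex.
\item For each edge $e$, we create a scenario in which the jobs of $e$ take time $1$ and all others take time $0$.
\end{itemize}

\emph{Correctness.} ($\Rightarrow$): In a yes-instance, fill the slots with the jobs of $V_1$, then those of $V_2$, and so on. A job of $V_c$ has multiplier at most $cN/(km)+1$. The cost in any scenario is at most
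\[
d+\sum_{c=1}^k\Bigl(\frac1k+\frac1{k^2}\Bigr)d\cdot\frac{cN}{km}
\ \le\ \frac{dN}{2m}\Bigl(\frac1k+\Bigl(1+\frac1k\Bigr)^2\Bigr).
\]

($\Leftarrow$): In a no-instance, consider any compact schedule. The jobs in the last $\lceil N/k^2\rceil$ of the $N$ slots contain an edge. Each of them has multiplier at least $(1-1/k^2)N/m$. So the scenario of this edge costs at least $(1-1/k^2)dN/m$.

The ratio between the two bounds tends to $2$ as $k$ grows.
\end{proof}

\section{The Min-Max Flow Shop Problem}
\label{sec:flow}

Let $\sigma(j)$ be the job in position $j$ of a permutation schedule. Its makespan is given by the critical path formula~\cite{Pinedo}:
\begin{equation}\label{eq:path}
F(\sigma,p)=\max_{1=j_0\le j_1\le\cdots\le j_m=n}\ \sum_{i=1}^m\ \sum_{j=j_{i-1}}^{j_i}p_{i,\sigma(j)} .
\end{equation}
In each scenario, this is at least the largest total load of a machine, and at most $m$ times that load. Every schedule is therefore an $m$-approximation.

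\begin{theorem}\label{thm:flow}
For all fixed $m\ge2$ and $\delta>0$, it is NP-hard to approximate \MM$Fm|prmu|C_{\max}$ within $m-\delta$, even if all processing times are $0$ or $1$.
\end{theorem}

\begin{proof}
Take an instance of \textsc{$(k,1/k^2)$-Balanced Coloring} with $k\ge2m$ and $N\ge m$.
\begin{itemize}
\item We create one job for each vertex.
\item For each tuple $(e_1,\ldots,e_m)\in E^m$, we create a scenario with $p_{i,v}=1$ if $v\in e_i$, and $p_{i,v}=0$ otherwise.
\end{itemize}
There are polynomially many scenarios, because $m$ is fixed.

\emph{Correctness.} ($\Rightarrow$): In a yes-instance, process the classes in the order $V_1,\ldots,V_k$. Along a path in~\eqref{eq:path}, neither the machine index nor the class index decreases. So the path meets at most $k+m-1$ pairs of a machine and a class. Each pair contributes at most $(1/k+1/k^2)d$. The makespan in every scenario is thus at most $(1+m/k)(1+1/k)d$.

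($\Leftarrow$): In a no-instance, cut any schedule into $m$ consecutive segments, each with at least $\lfloor N/m\rfloor\ge N/k^2$ jobs. The $i$th segment contains an edge $e_i$. In the scenario $(e_1,\ldots,e_m)$, the path that traverses the $i$th segment on machine $i$, for all $i$, has length $md$.

The ratio between the two bounds tends to $m$ as $k$ grows.
\end{proof}

Operations of length zero are not essential here. Replacing the times $0$ and $1$ by $1$ and a sufficiently large integer gives the same result.

\section{The Price of Commitment}
\label{sec:price}

We return to the repetitive view of the regret problem. A \emph{rotation} is a sequence $\sigma_1,\ldots,\sigma_q$ of schedules, one for each of $q$ days, where $q$ is arbitrary. Its regret in scenario $p$ is the daily average $\frac1q\sum_iR(\sigma_i,p)$.

\begin{definition}
The \emph{price of commitment} is the smallest $\rho$ such that, for every instance and every rotation, some single schedule has maximum regret at most $\rho$ times that of the rotation.
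\end{definition}

This is the gap between deterministic and randomized min-max regret. For general combinatorial problems with linear costs, Mastin, Jaillet, and Chin~\cite{MJC15} bound it by $K$. For total completion time, it does not grow with $K$.

\begin{theorem}\label{thm:price}
The price of commitment is $2$ on a single machine with weights, and $m+1$ on $m$ identical machines with unit weights.
\end{theorem}

\begin{proof}
Given a rotation, let $x=\frac1q\sum_i\mu(\sigma_i)$. Then $R(x,p)$ is the regret of the rotation in scenario $p$, and $x$ is feasible for the linear program of Theorem~\ref{thm:single} or Theorem~\ref{thm:parallel}. These theorems give the upper bounds.

For the lower bounds, take $m+1$ jobs of unit weight on $m\ge1$ identical machines. In scenario $j$, job $j$ takes time $1$ and all other jobs take time $0$. In a compact schedule, exactly one job $j$ is not last on its machine. The regret is $1$ in scenario $j$ and $0$ in the others. So every schedule has maximum regret at least $1$. A rotation of $m+1$ days, in which each job plays this role once, has regret $1/(m+1)$ in every scenario.
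\end{proof}

\section{Summary and Future Research}
\label{sec:summary}

\begin{table}[ht]
\centering
\caption{Best polynomial-time approximation ratios for fixed $m$ and an unbounded number $K$ of scenarios, assuming $\mathrm{P}\ne\mathrm{NP}$.}
\label{tab:results}
\medskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
\hline
Problem & Earlier bounds & This paper\\
\hline
\Reg$1||\sum C_j$ and $1||\sum w_jC_j$ & at most $K$~\cite{ABV09} & exactly $2$\\
\Reg$Pm||\sum C_j$ and $Qm||\sum C_j$ & at most $K$~\cite{ABV09} & exactly $m+1$\\
\MM$1||\sum C_j$ & between $6/5$ and $2$~\cite{MMS13} & exactly $2$, also for $Pm$, $Qm$\\
\MM$F2|prmu|C_{\max}$ & between $4/3$ and $2$~\cite{KKZ12} & exactly $2$, and $m$ for $Fm$\\
\hline
\end{tabular}
\end{table}

Pairing a schedule with its reverse was introduced in~\cite{HMNPS} as a way of treating clients fairly over two days. A blockwise version of it appears in our bound on the regret of a single machine schedule that is run only once. Together with our reductions, our upper bounds determine the ratios in Table~\ref{tab:results}. Our results leave the following questions unanswered.
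\begin{itemize}
\item Our reductions need many scenarios. Does \Reg$1||\sum C_j$ have an approximation scheme for every fixed $K$?
\item When $m$ is part of the input, what is the best ratio for the regret as a function of $K$?
\item What is the best ratio for the regret on a fixed number of unrelated machines? There the multipliers are no longer common to all jobs, and Lemma~\ref{lem:blocks} does not apply.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ABV09} H.~Aissi, C.~Bazgan, and D.~Vanderpooten. Min-max and min-max regret versions of combinatorial optimization problems: A survey. \emph{European Journal of Operational Research}, 197(2):427--438, 2009.

\bibitem{ALMSS} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy. Proof verification and the hardness of approximation problems. \emph{Journal of the ACM}, 45(3):501--555, 1998.

\bibitem{B08} M.-F.~Balcan, N.~Bansal, A.~Beygelzimer, D.~Coppersmith, J.~Langford, and G.~B.~Sorkin. Robust reductions from ranking to classification. \emph{Machine Learning}, 72:139--153, 2008.

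\bibitem{BCS06} N.~Bansal, D.~Coppersmith, and G.~B.~Sorkin. A winner-loser labeled tournament has at most twice as many outdegree misrankings as pair misrankings. IBM Research Report RC24107, 2006.

\bibitem{B25} T.~Bosman, M.~van Ee, E.~Ergen, C.~Imreh, A.~Marchetti-Spaccamela, M.~Skutella, and L.~Stougie. Total completion time scheduling under scenarios. \emph{Theory of Computing Systems}, 69:33, 2025.

\bibitem{BS01} R.~A.~Brualdi and J.~Shen. Landau's inequalities for tournament scores and a short proof of a theorem on transitive sub-tournaments. \emph{Journal of Graph Theory}, 38(4):244--254, 2001.

\bibitem{DK95} R.~L.~Daniels and P.~Kouvelis. Robust scheduling to hedge against processing time uncertainty in single-stage production. \emph{Management Science}, 41(2):363--376, 1995.

\bibitem{DR16} M.~Drwal and R.~Rischke. Complexity of interval minmax regret scheduling on parallel identical machines with total completion time criterion. \emph{Operations Research Letters}, 44(3):354--358, 2016.

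\bibitem{Feige} U.~Feige. A threshold of $\ln n$ for approximating set cover. \emph{Journal of the ACM}, 45(4):634--652, 1998.

\bibitem{GL18} V.~Guruswami and E.~Lee. Strong inapproximability results on balanced rainbow-colorable hypergraphs. \emph{Combinatorica}, 38(3):547--599, 2018.

\bibitem{HSSW97} L.~A.~Hall, A.~S.~Schulz, D.~B.~Shmoys, and J.~Wein. Scheduling to minimize average completion time: Off-line and on-line approximation algorithms. \emph{Mathematics of Operations Research}, 22(3):513--544, 1997.

\bibitem{HMNPS} D.~Hermelin, H.~Molter, R.~Niedermeier, M.~Pinedo, and D.~Shabtay. Fairness in repetitive scheduling. \emph{European Journal of Operational Research}, 2025. Preprint on arXiv, December 2021.

\bibitem{HSS25} D.~Hermelin, D.~Segev, and D.~Shabtay. Approximation algorithms for fair repetitive scheduling. arXiv:2512.25020, 2025.

\bibitem{KKZ12} A.~Kasperski, A.~Kurpisz, and P.~Zieli\'nski. Approximating a two-machine flow shop scheduling under discrete scenario uncertainty. \emph{European Journal of Operational Research}, 217(1):36--43, 2012.

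\bibitem{KKZ15} A.~Kasperski, A.~Kurpisz, and P.~Zieli\'nski. Approximability of the robust representatives selection problem. \emph{Operations Research Letters}, 43(1):16--19, 2015.

\bibitem{KZ08} A.~Kasperski and P.~Zieli\'nski. A 2-approximation algorithm for interval data minmax regret sequencing problems with the total flow time criterion. \emph{Operations Research Letters}, 36(3):343--344, 2008.

\bibitem{KZ14} A.~Kasperski and P.~Zieli\'nski. Minmax (regret) scheduling problems. In \emph{Sequencing and Scheduling with Inaccurate Data}. Nova Science, 2014.

\bibitem{KZ19} A.~Kasperski and P.~Zieli\'nski. Risk-averse single machine scheduling: complexity and approximation. \emph{Journal of Scheduling}, 22, 2019. arXiv:1712.03371.

\bibitem{KY97} P.~Kouvelis and G.~Yu. \emph{Robust Discrete Optimization and Its Applications}. Kluwer, 1997.

\bibitem{MJC15} A.~Mastin, P.~Jaillet, and S.~Chin. Randomized minmax regret for combinatorial optimization under uncertainty. In \emph{Proceedings of ISAAC}, 2015.

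\bibitem{MMS13} M.~Mastrolilli, N.~Mutsanas, and O.~Svensson. Single machine scheduling with scenarios. \emph{Theoretical Computer Science}, 477:57--66, 2013. Preliminary version in APPROX 2008.

\bibitem{Pinedo} M.~Pinedo. \emph{Scheduling: Theory, Algorithms, and Systems}. Springer, 5th edition, 2016.

\bibitem{Rado} R.~Rado. An inequality. \emph{Journal of the London Mathematical Society}, 27:1--6, 1952.

\bibitem{Raz} R.~Raz. A parallel repetition theorem. \emph{SIAM Journal on Computing}, 27(3):763--803, 1998.

\bibitem{YY02} J.~Yang and G.~Yu. On the robust single machine scheduling problem. \emph{Journal of Combinatorial Optimization}, 6:17--33, 2002.

\end{thebibliography}

\end{document}
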